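\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\kk}{\overline{\mathbb{F}}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\Khr}{\mathrm{Khr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Span}{\mathrm{span}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\sS}{\mathsf{S}}

\title{Twisted Khovanov homology and instanton homology for marked links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

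\begin{abstract}
For every link $L$ with marking data $\omega$, we construct a spectral sequence in characteristic $2$ from twisted Khovanov homology to the singular instanton homology $I^\natural(L,\omega)$. Its $E_2$ page is an invariant of the marked link, and its $r$th differential lowers the $\delta$ grading by $r$. It follows that the dimension of instanton homology is independent of $\omega$ for all Khovanov thin links, which extends a theorem of Gong on alternating links. We also compute it for all links of Khovanov width two.

The same argument applies to the framed instanton homology of the branched double cover, where it proves a conjecture of Scaduto and Stoffregen.
\end{abstract}

\section{Introduction}

Coefficients are in $\ff=\zz/2$ unless we say otherwise.

Let $L\subset S^3$ be a link with a basepoint, and let $\omega$ be a union of arcs with endpoints on $L$. We call the endpoints \emph{marks}. Kronheimer and Mrowka \cite{KM} defined the reduced singular instanton homology $I^\natural(L,\omega)$, for the bundle with $w_2$ dual to $\omega$. The unreduced group is $I^\#(L,\omega)=I^\natural(U\sqcup L,\omega)$, where $U$ is a based unknot. The preimage of $\omega$ also determines a bundle on the branched double cover $\Sigma(L)$, and hence a framed instanton homology $I^\#(\Sigma(L),\omega)$. For $\omega=\emptyset$, spectral sequences from Khovanov homology to these groups were constructed in \cite{KM} and \cite{Sc}.

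For general $\omega$, the cube of resolutions gives a spectral sequence whose $E_2$ page depends on the diagram and on the positions of the marks. Gong \cite{G} proved that for non-split alternating diagrams this page is independent of $\omega$ and the spectral sequence collapses. Thus $I^\#(L,\omega)$ does not depend on $\omega$ for non-split alternating links.

Scaduto and Stoffregen \cite{SS} studied the same cube for $\Sigma(L)$. They computed $I^\#(\Sigma(L),\omega)$ for two-fold quasi-alternating marked links, a class that contains the quasi-alternating links. They conjectured that in general the diagram-dependent page can be replaced by the following invariant, a version of the theories in \cite{R,J,BLS}.

\begin{defn}
Let $d$ be the reduced Khovanov differential of a diagram of $L$, and let $X_m$ be multiplication by $x$ on the circle through a mark $m$. The \emph{twisted Khovanov homology} $\Kh(L,\omega)$ is the homology of $d+\sum_m X_m$.
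\end{defn}

This differential has degree $-1$ for the grading $\delta=q/2-h$, which we consider up to an overall shift. The $\delta$-graded homology depends only on $L$ and the parity of the number of marks on each component. There is a $\delta$-graded spectral sequence from the reduced Khovanov homology $\Khr(L)=\Kh(L,\emptyset)$ to $\Kh(L,\omega)$; see \cite[\S2]{SS}. Write $L^\dagger$ for the mirror of $L$.

\begin{thm}\label{main}
For every based link $L$ and every $\omega$, there are spectral sequences
\[
E_2=\Kh(L^\dagger,\omega)\ \Longrightarrow\ I^\natural(L,\omega),
\qquad
E_2=\Kh(L^\dagger,\omega)\ \Longrightarrow\ I^\#(\Sigma(L),\omega).
\]
In both, $d_r$ lowers $\delta$ by $r$. In the second, $d_r=0$ for even $r$.
\end{thm}

The second spectral sequence proves \cite[Conjecture 1]{SS}. Applying the first to $U\sqcup L$ gives one for $I^\#(L,\omega)$.

\begin{cor}\label{bounds}
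The dimensions of $I^\natural(L,\omega)$ and $I^\#(\Sigma(L),\omega)$ are at least $\det L$, and at most $\dim\Kh(L,\omega)\leq\dim\Khr(L)$.
\end{cor}

Call $L$ \emph{thin} if $\Khr(L)$ lies in one $\delta$ grading. Non-split alternating links and quasi-alternating links are thin \cite{MO}, and so are infinitely many others \cite{SS}.

\begin{cor}\label{thin}
If $L$ is thin, then for every $\omega$,
\[
\dim I^\natural(L,\omega)=\dim I^\#(\Sigma(L),\omega)=\det L,\qquad \dim I^\#(L,\omega)=2\det L.
\]
\end{cor}

The statement about $\delta$ gives exact calculations beyond the thin case, also when $\omega=\emptyset$.

\begin{cor}\label{width}
If $\Kh(L,\omega)$ lies in two consecutive $\delta$ gradings, then $I^\natural(L,\omega)\cong\Kh(L^\dagger,\omega)$. If it lies in three consecutive $\delta$ gradings, then $I^\#(\Sigma(L),\omega)\cong\Kh(L^\dagger,\omega)$.
\end{cor}

Gong also showed that the count of binary dihedral representations is independent of $\omega$ whenever $\det L\neq0$. The analogue for instanton homology is false. The torus link $T_{3,3}=L6n1$ has determinant $4$, and its $\Khr$ has dimension $6$ and lies in two consecutive gradings. For each non-trivial $\omega$ its twisted homology is thin of dimension $4$ \cite[\S1]{SS}. So $I^\natural(T_{3,3},\omega)$ has dimension $6$ for trivial $\omega$ and $4$ otherwise.

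The proof resolves only some crossings of a special diagram, so that every vertex of the cube is a non-split alternating link. The $E_1$ page is then determined by cobordism maps between alternating links. We compute these maps by identifying the homology groups with spaces of polynomials on the cycle space of the Tait graph. The same spaces compute twisted Khovanov homology.

Working from formal properties of a Floer functor is in the spirit of \cite{BHL}. The polynomials attached to one edge are sections of line bundles on the cuspidal cubic, a model suggested by Lekili and Perutz \cite{LP}. The deletion--contraction count in Lemma \ref{count} is of a kind familiar from zonotopal algebra \cite{HR}. For skein triangles with non-trivial bundles in the equivariant theory, see \cite{DS}.

Characteristic $2$ is used throughout, and we make no claim in other characteristics. We also do not show that the pages after $E_2$ are link invariants.

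\section{Marked links and instanton homology}

A \emph{marked link} is a link with an even number of marks. A \emph{marked cobordism} is a surface in $S^3\times[0,1]$, possibly non-orientable, together with a mod $2$ one-chain on it whose boundary is the set of marks on the two ends. We call this chain the \emph{seam}. Surfaces are taken up to isotopy and seams up to homology. Thus sliding a mark or cancelling two adjacent marks is an isomorphism, and on a disc the seam is determined by its boundary. For based links, cobordisms are products near the basepoint and seams avoid it.

Let $F(L)$ denote either $I^\natural(L,\omega)$ or $I^\#(\Sigma(L),\omega)$. For an unbased marked link $J$, put $F^\#(J)=F(U\sqcup J)$. We think of links as lying close to a horizontal projection plane. The next proposition collects the gauge theory that we use.

\begin{propn}\label{axioms}
$F$ is a functor from based marked cobordisms to relatively $\zz/4$-graded vector spaces and homogeneous maps, with the following properties.
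\begin{enumerate}
\item A crossing and its two resolutions, with the same marks, form an exact triangle whose maps are the saddle maps. For any set of crossings there is a spectral sequence abutting to $F(L)$, whose $E_1$ page is the cube of resolutions at those crossings and whose $d_1$ is the sum of the saddle maps.

\item Let $J$ lie in a ball $B$ disjoint from $L$, with no point of $L$ above $B$. There is a homogeneous isomorphism
\[
F(L)\otimes F^\#(J)\to F(L\sqcup J),\qquad m\otimes y\mapsto m\boxtimes y.
\]
It is natural for cobordisms of $J$ in $B$, for cobordisms of $L$ that avoid $B$ and the region above it, and for isotopies that maintain this position. It is the identity for $J=\emptyset$, and $(m\boxtimes y)\boxtimes y'=m\boxtimes(y\boxtimes y')$.

\item $F$ vanishes if a sphere splits the link with an odd number of marks on each side. Also $F(U)=\ff$, and $A=F^\#(U)$ has a basis $1,x$ in two different degrees. Here $1$ is the class of the disc, the death cobordism sends $1\mapsto0$ and $x\mapsto1$, and merging gives $x\cdot x=0$.

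\item $\dim F(L)\geq\det L$ and $\dim F^\#(L)\geq2\det L$. Both are equalities for connected alternating diagrams.

\item If $J$ is the Hopf link with one mark on each component, then $F^\#(J)$ has dimension one in each of the four degrees.
\end{enumerate}
\end{propn}

\begin{proof}
First take $F=I^\natural$. A seam bounds a surface $\omega$ extending the arcs on the ends. Since $H_2(S^3\times[0,1];\ff)=0$, the class of the seam determines the singular bundle data relative to the ends, up to adding instantons and monopoles. The functor is then that of \cite[\S\S2.3, 4]{KM}. Property (1) is \cite[\S6]{KM}. The vanishing in (3) holds because there are no flat connections, and the rest of (3) is \cite[\S8]{KM}.

Property (2) is excision \cite[\S5]{KM}. Cut $L^\natural$ along a torus around its earring, cut $(U\sqcup J)^\natural$ along a torus around $U$, and reglue. One resulting piece is the Hopf link with its arc, whose homology is $\ff$. The other is $L^\natural$ with $J$ in a ball near the earring. Carry this ball to $B$ through the region above the diagram. The isomorphism is induced by the excision cobordism, so it commutes with cobordisms supported away from the tori and this path. The two sides of the associativity formula are the same two excisions, along disjoint tori, performed in opposite orders. Finally, $m\mapsto m\boxtimes1$ for $J=\emptyset$ is invertible, and it is idempotent by associativity. So it is the identity.

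Now take the branched cover, for which we use the functor of \cite[\S7]{Sc}. One adjustment is needed. Orient each link away from finitely many points where the orientation reverses, and add these points to the marks. On a cobordism, add to the seam the curve along which the orientations of the ends fail to extend. Then lift $\omega$ to the cover. Different choices of orientation are related by canonical isomorphisms, and an ordinary orientation gives $I^\#(\Sigma(L),\omega)$.

At a crossing, orient the four ends alternately in and out. Both resolutions are then oriented, while the crossing has a reversal point on each strand. The arc between these points lifts to the core of the surgery torus. These are the bundles in the surgery triangle and link surgeries spectral sequence of \cite[\S\S2, 6]{Sc}. The cover of a saddle is a $4$-ball, so there is no further choice of bundle on it. This gives (1). Property (2) follows from the same excision argument, because $\Sigma(L\sqcup J)=\Sigma(L)\#\Sigma(U\sqcup J)$. For (3), see \cite[\S\S7, 8]{Sc}.

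For (4), first let $L$ be a knot, so that the marks can be cancelled. The bound for $I^\natural$ follows from \cite[Proposition 1.4]{KM} and \cite{KMA}, and $\dim I^\#=2\dim I^\natural$ by \cite[Lemma 7.7]{KMT}. For the cover, use the Euler characteristic \cite[\S1]{Sc} and the K\"unneth formula.

We induct on the number of components, as in \cite[\S3]{G}. Join two components of $L$ by a band with $k$ half twists, obtaining $L_k$. The triangles give $\dim F(L_k)\leq\dim F(L_0)+k\dim F(L)$, while $\det L_k\geq k\det L-\det L_0$. Letting $k\to\infty$ proves the bound for $L$. The same argument applies to $F^\#$. For connected alternating diagrams, the reverse inequalities follow by induction on crossings, since the determinant is additive at a non-nugatory crossing.

For (5) in the singular theory, the critical set is one non-degenerate copy of $SO(3)$. A perturbation has four generators in consecutive degrees, and all survive by (4). For the cover, $I^\#(\mathbb{RP}^3,\omega)$ lies in degrees $0,2$ \cite[Theorem 2]{SS}, and the two degrees of $I^\#(S^1\times S^2)$ have opposite parity.
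\end{proof}

A marked surface in $B^4$ with boundary $J$ defines a homogeneous class in $F^\#(J)$, which we call a \emph{surface class}. By (2), inserting a surface class is the map induced by that surface. We do not assume that insertions of other classes commute. For any marked unknot we identify $F^\#$ with $A$, so that the disc represents $1$.

\section{Marked points and alternating links}

\subsection{Grafting and cutting}

Let $G$ be a connected plane graph with edge set $E$, and let $n\in\zz^E$ and $\eps\in\ff^E$. Take a black disc at each vertex and a black band with $n_c$ half twists along each edge $c$. The boundary is a link diagram $G(n,\eps)$. If $\eps_c=1$, we put a pair of marks at the start of the band, one on each side. Such pairs can be slid along the band and cancelled two at a time. The basepoint lies on the disc of a vertex $p_0$.

We choose the positive sense of twisting so that the triangle at a positive crossing reads
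\[
F(D^-)\to F(D)\to F(D^0)\to F(D^-),
\]
where $D^-$ has one half twist fewer and $D^0$ has the band cut. At a negative crossing, the cube map therefore goes from the uncut resolution to the cut one.

If $n\geq0$ and the edges with $n_c=0$ form a forest, then $G(n,\eps)$ is connected and alternating, with determinant
\[
\tau(n)=\sum_{\cT\text{ spanning tree}}\ \prod_{c\notin\cT}n_c.
\]
The diagram $G(0,0)$ is an unlink, and we write $1$ for the class of its discs.

Let $T(k,\eta)$ be the diagram for a single loop. We draw it as two white discs, joined by $k$ half-twisted strips, in a black background. To \emph{graft} a class $y\in F^\#(T(k,\eta))$ into a band, place $T(k,\eta)$ in a flat part of the band, called the \emph{site}, and form $m\boxtimes y$. Then join the two discs to the white regions on the two sides of the band by saddles. This gives a map $R_y$ that adds $(k,\eta)$ to $(n_c,\eps_c)$. In the same way, a class on a diagram $\Theta(n,\eps)$ of the theta graph can be grafted into a trivalent vertex, using three saddles.

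We have $R_1=\mathrm{id}$. Associativity and a handle slide give $R_{y'}R_y=R_{R_{y'}y}$. So an identity among grafts at one site holds in every band once it holds on $1\in F^\#(T(0,0))$. We use the same symbol for a graft and for its value on $1$.

Let $s$ and $t$ be the grafts of the discs bounded by the unknots $T(1,0)$ and $T(1,1)$. Let $X$ be the graft of the class on $T(0,0)$ that is $x$ on the upper circle and $1$ on the lower one. Then $X^2=0$. The map $s$ is the saddle map $F(D^-)\to F(D)$. The map $t$ is $s$ for the diagram with two extra marks on the upper side of the band, one on either side of the site.

\begin{lemma}\label{slide}
The maps $s$ and $t$ do not depend on the site, and they commute.
\end{lemma}

\begin{proof}
Write the two strands of a band as $\zeta^2=\Delta$, where $\Delta$ is a non-vanishing complex function on an interval. A composite of $s$'s and $t$'s is the surface $\zeta^2=\Delta$ over a square, where $\Delta$ now has one simple zero for each factor, all of the same sign. The seam is the preimage of a chain in the square whose boundary consists of the marks and the zeros belonging to the $t$'s. The zeros can be moved and permuted by isotopies of the square. Since the square is contractible, the zeros and the boundary values determine $\Delta$ up to homotopy and the seam up to homology.
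\end{proof}

By moving the site, we see that $s$ and $t$ commute with all other grafts as well.

Let $\sigma_c$ be the saddle that cuts the band $c$, followed by retraction of the two stubs. Let $\sigma'_c$ be the same map for the diagram with the two extra marks; it leaves one mark on each stub. Both commute with grafts into other bands. On $T(k,\eta)$ we drop the subscript, and both take values in $A$.

\begin{lemma}\label{cut}
\begin{enumerate}
\item[(a)] $\sigma_cR_y=\sigma(y)\sigma_c$ and $\sigma_c'R_y=\sigma'(y)\sigma'_c$, where $A$ acts by merging a circle with a stub.
\item[(b)] $\sigma(s)=\sigma'(t)=0$ and $\sigma(t)=\sigma'(s)=1$.
\item[(c)] Suppose $D$, $D^-$ and $D^0$ are connected and alternating. Then $s$ and $t$, as maps from $D^-$ to $D$, are injective. The maps $\sigma$ and $\sigma'$ are surjective, with $\ker\sigma=\operatorname{im}s$ and $\ker\sigma'=\operatorname{im}t$. This holds for any marks, and for both $F$ and $F^\#$.
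\end{enumerate}
\end{lemma}

\begin{proof}
For (a), cut next to the site. Slide the lower grafting saddle over the cutting saddle and the upper grafting saddle. It becomes the saddle that cuts $T(k,\eta)$. For $\sigma'$, the seam across the cutting saddle becomes the sum of the seams across both cutting saddles.

The third term in the triangle for $\sigma$ is the diagram with an extra negative crossing in the band, which is isotopic to $D^-$. For $D=T(1,\eta)$ this is a two-component unlink, whose $F^\#$ has dimension $4$ if $\eta=0$ and $0$ if $\eta=1$. So $\sigma:A\to A$ is zero in the first case. In the second it is a homogeneous $X$-linear isomorphism, and hence sends $1$ to $1$. This proves (b) for $\sigma$.

In (c), we have $\dim F(D)=\dim F(D^-)+\dim F(D^0)$. The triangles for $s$ and $\sigma$ then show that $s$ is injective and $\sigma$ is surjective. Since $\sigma s=0$, the sequence is exact. Adding the two extra marks gives the statements for $t$ and $\sigma'$.
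\end{proof}

Choose a homogeneous class $v\in F^\#(T(2,1))$ with $\sigma(v)=1$. By Lemma \ref{cut}(c) and induction on $k$, for $k\geq1$ the space $F^\#(T(k,\eta))$ has a basis consisting of the monomials
\begin{equation}\label{basis}
X^l s^it^jv^m,\qquad l,m\in\{0,1\},\quad i+j+2m=k,\quad j+m\equiv\eta \pmod 2.
\end{equation}
Indeed, exactly two of them are not divisible by $s$, and $\sigma$ sends these to $1$ and $x$. By Proposition \ref{axioms}(5),
\begin{equation}\label{degrees}
st,\quad Xst,\quad v,\quad Xv\qquad\text{have four different degrees.}
\end{equation}
In particular, a homogeneous automorphism of $F^\#(T(2,1))$ that fixes $st$ is the identity. The map $\sigma'$ is surjective and $X$-linear and kills $st$, so $\sigma'(v)=1$.

\subsection{Relations among the operators}

Now suppose $G$ is trivalent, and put
\[
M(n,\eps)=F(G(n,\eps)),\qquad M=\bigoplus_{n\geq0,\ \eps}M(n,\eps).
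\]
Grafting into the band $c$ gives operators $s_c,t_c,v_c,X_c$ on $M$. Put
\[
a_c=s_c^2,\qquad b_c=t_c^2,\qquad u_c=a_c+b_c.
\]
For a vertex $p\neq p_0$, create two marks on each of the three boundary arcs of its disc, and slide them into the adjacent bands. This gives an operator $g_p$, which changes $\eps$ by the coboundary of $p$. Let $\fn$ be the ideal generated by the $X_c$ in the algebra generated by all these operators.

\begin{propn}\label{relations}
\begin{enumerate}
\item[(a)] The operators $s_c,t_c,g_p,X_c$ are central, with $g_p^2=1$ and $X_c^2=0$. In particular, $\fn$ is nilpotent.
\item[(b)] Modulo $\fn$, the $v_c$ commute, and $v_c^2\equiv a_c^2+\gamma a_cb_c+b_c^2$ for a constant $\gamma\in\ff$.
\item[(c)] If the edges at a vertex $p\neq p_0$ are numbered $1,2,3$, then
\[
\rho_p:=a_1u_2u_3+u_1a_2u_3+u_1u_2a_3=0.
\]
\end{enumerate}
\end{propn}

\begin{proof}
\emph{Sliding marks.} Sliding a pair of marks past a site before or after a graft gives two seams that differ by a copy of the link $T(k,\eta)$. So it changes $R_y$ to $R_{\phi(y)}$, where $\phi$ is induced by the product cobordism with this seam. The map $\phi$ is homogeneous. It fixes surface classes, since the boundary of a surface is null-homologous in it. Hence it is the identity on $A$ and on $F^\#(T(2,1))$, so it fixes $X$ and $v$. Thus $g_p$ is central. The seam of $g_p^2$ is null-homologous, so $g_p^2=1$.

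\emph{The square of $v$.} Expand $v^2\in F^\#(T(4,0))$ in the basis \eqref{basis}. Since $\sigma(v^2)=\sigma'(v^2)=1$, the coefficients of $t^4$ and $s^4$ are $1$. The operator $v$ is homogeneous, so by \eqref{degrees} neither $stv$ nor $Xstv$ occurs. Thus
\begin{equation}\label{vsq}
v^2=s^4+\gamma s^2t^2+t^4+X\cdot(\text{a polynomial in }s,t).
\end{equation}

\emph{Commutators.} Let $y\in F^\#(J)$ and $y'\in F^\#(J')$ lie in disjoint balls. Raise both balls above the diagram. By associativity, the two orders of insertion differ by the insertion of
\[
[y,y']=y\boxtimes y'+y'\boxtimes y\in F^\#(J\sqcup J')\cong F^\#(J)\otimes F^\#(J').
\]
This class is natural for cobordisms in each variable, and it vanishes if either variable is a surface class. In particular, the two products agree on surface classes, so they have the same degree. Applying the death map or $\sigma$ in each variable gives
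\[
[x,x]\in\Span(1\otimes1),\qquad [x,v]\in1\otimes K,\qquad [v,v]\in K\otimes K,
\]
where $K=\ker\sigma=\Span(st,Xst)$.

Merging the two circles sends $[x,x]$ to $x\cdot x+x\cdot x=0$, so $[x,x]=0$. Merging the circle with $T(2,1)$ sends $x\otimes v$, $1\otimes st$, $1\otimes Xst$ to $Xv$, $st$, $Xst$. Since $[x,v]$ has the degree of $x\otimes v$, it vanishes by \eqref{degrees}. This proves (a).

For (b), it remains to show that $st\otimes st$ has coefficient zero in $[v,v]$. Place the two copies of $T(2,1)$ side by side and join them by two saddles. This sends $st\otimes st$ to $s^2t^2$, and the other three basis elements of $K\otimes K$ to multiples of $X$. It sends $[v,v]$ to $v^2+r(v^2)$, where $r$ is induced by a half turn of the plane. Here we use that the half turn fixes $st$ and hence $v$.

The half turn fixes the monomials in $s$ and $t$, by Lemma \ref{slide}. It moves $X$ to the other side of the band. The two versions of $X$ agree on the disc classes $s$ and $t$, so $r$ also fixes the $X$-multiples of these monomials. Thus $r(v^2)=v^2$ by \eqref{vsq}, as required.

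\emph{The vertex relation.} The operator $\rho_p$ is the graft at $p$ of the class
\[
\rho=(a_1a_2a_3+a_1b_2b_3+b_1a_2b_3+b_1b_2a_3)\cdot1\in F^\#(\Theta((2,2,2),0)).
\]
We show that $\rho=0$. Each term is represented by the white checkerboard surface, which has three discs and six strips. A seam on it is determined by the set of strips it runs along an odd number of times. Let $g$ be the operator at one vertex of $\Theta$, and define a homogeneous map on $F^\#(T(2,1))$ by
\[
\Psi(y)=R_y\,s_2t_2s_3t_3\,g\cdot1,
\]
where $y$ is grafted into the first band.

Cutting the first band leaves $T(4,0)$. By Lemma \ref{slide}, its white surface with a seam along any two of the four strips represents $s^2t^2\neq0$. The map $\sigma_1$ kills the first two terms of $\rho$. It sends each of the last two terms, and also $\Psi(v)$, to $s^2t^2$.

The map $\sigma_1'$ kills the last two terms and leaves a mark at each vertex. Slide one of these marks along the third band to cancel the other. This changes the seam on both strips of that band. So $\sigma_1'$ sends each of the first two terms, and also $\Psi(v)$, to $s^2t^2$.

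Two things follow. First, all four terms of $\rho$ have the degree of $\Psi(v)$. Second, $\sigma_1\rho=\sigma_1'\rho=0$, and by symmetry $\sigma_2\rho=\sigma_3\rho=0$.

By Lemma \ref{cut}(c), we can write $\rho=s_1t_1m$. Then $s_1t_1\sigma_2m=0$, so $\sigma_2m=0$ and $m=s_2m'$. In the same way $m'=s_3m''$. The class $m''$ lives on the unknot $\Theta((0,1,1),(1,0,0))$, whose disc class is $t_2t_3g\cdot1$. Hence
\[
\rho\in\Span(\Psi(st),\Psi(Xst)).
\]
By \eqref{degrees}, neither of these classes has the degree of $\Psi(v)$. So $\rho=0$.
\end{proof}

We also need a non-vanishing statement. It does not require $G$ to be trivalent.

\begin{lemma}\label{nonzero}
Let $\cT$ be a spanning tree of $G$. Let $w$ be a monomial in the $u_c$ with $c\in\cT$. Let $h$ be a non-zero polynomial in the $a_c,b_c$ with $c\notin\cT$, homogeneous in each pair. Then $wh\cdot1\neq0$.
\end{lemma}

\begin{proof}
We induct on the number of edges outside $\cT$. If there are none, all the diagrams are unknots. The third term in the triangle for $s_c$ is an unlink with $\dim F=2$, so $s_c=0$. The third term for $t_c$ is an unlink with an odd number of marks on each component, so $t_c$ is an isomorphism. Thus each $u_c$ is an isomorphism.

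In general we may multiply $h$ by $\prod_{c\notin\cT}b_c$, and so assume it is divisible by this product. Choose $c\notin\cT$ and write $h=a_c^jh'$, with $h'$ not divisible by $a_c$. By Lemma \ref{cut}(c), it suffices to show $wh'\cdot1\neq0$. The map $\sigma_c$ takes the class $1$ for $G$ to the class $1$ for $G-c$. By Lemma \ref{cut}(a) and (b),
\[
\sigma_c(wh'\cdot1)=w\,h'|_{a_c=0,\,b_c=1}\cdot1,
\]
which is non-zero by induction.
\end{proof}

\section{A polynomial model}

For a connected graph $G$, let
\[
\cO=\ff[z_c:c\in E]/(\ell_p),\qquad \ell_p=\sum_{c\text{ at }p}z_c,
\]
where $p$ runs over the vertices and loops are counted twice. This is a polynomial ring in the $z_c$ with $c$ outside any spanning tree. For $k\geq1$ and $\alpha$ in $\ff$ or its algebraic closure $\kk$, put
\[
P_{k,\alpha}=\Span(1,z,\dots,z^{k-2},\ z^k+\alpha z^{k-1}).
\]
These are the polynomials $f=\sum f_iz^i$ of degree at most $k$ with $f_{k-1}=\alpha f_k$. Products of subspaces will mean spans of products. We have $P_{k,\alpha}P_{l,\beta}\subset P_{k+l,\alpha+\beta}$. Equality holds for $k\geq3$ and $l\geq2$, since the products of basis elements then have all the degrees $0,\dots,k+l-2$ and $k+l$.

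For a function $\lambda$ on the vertices and an edge $c$ with ends $p,q$, write $\lambda_c=\lambda_p+\lambda_q$.

\begin{defn}
For $n\geq1$ and $\eps\in\ff^E$, let
\[
W(n,\eps)=\sum_{\lambda}\ \prod_{c\in E}P_{n_c,\,\eps_c+\lambda_c}(z_c)\ \subset\cO,
\]
where $\lambda$ runs over the $\ff$-valued functions on the vertices.
\end{defn}

\begin{lemma}\label{count}
If $G$ is trivalent and all $n_c\geq8$, then $\dim W(n,\eps)\geq\tau(n)$.
\end{lemma}

\begin{proof}
Work over $\kk$. For a connected graph $\Gamma$ and a $\kk$-valued function $\alpha$ on its edges, let $Z(\Gamma,\alpha)\subset\cO_\Gamma$ be the span of the products
\[
\prod_e(z_e+\alpha_e+\lambda_e)
\]
over all $\kk$-valued $\lambda$. We claim that its dimension is at least the number of spanning trees of $\Gamma$.

If every edge is a loop or a bridge, a generic product is non-zero, which suffices. Otherwise choose an edge $e$ that is neither. Then $z_e\neq0$ in the domain $\cO_\Gamma=\cO_{\Gamma/e}$, and $\cO_\Gamma/(z_e)=\cO_{\Gamma-e}$. The image of $Z(\Gamma,\alpha)$ in this quotient is $Z(\Gamma-e,\alpha)$, because the condition $\lambda_e\neq\alpha_e$ is Zariski dense. The products with $\lambda_e=\alpha_e$ lie in the kernel, and they span $z_eZ(\Gamma/e,\alpha')$ for a suitable $\alpha'$. The claim follows by induction.

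Apply this to the graph obtained by subdividing each edge $c$ into $n_c$ edges, with $\alpha$ summing to $\eps_c$ along $c$. It shows that the lemma holds if $\lambda$ is allowed to take values in $\kk$ in the definition of $W$. We show that allowing this does not enlarge $W\otimes\kk$. For an edge $c$ with ends $p,q$,
\[
P_{n_c,\eps_c+\lambda_c}=P_{3,\lambda_p}P_{3,\lambda_q}P_{n_c-6,\eps_c}.
\]
So it suffices to prove, in $\kk[z_1,z_2,z_3]/(z_1+z_2+z_3)$, that for all $\mu\in\kk$,
\[
\prod_iP_{3,\mu}(z_i)\ \subset\ B:=\prod_iP_{3,0}(z_i)+\prod_iP_{3,1}(z_i).
\]

We check the products of the basis elements $1$, $z$, $z^3+\mu z^2$, up to symmetry. The space $B$ contains $z_1^iz_2^jz_3^k$ for $i\leq3$ and $j,k\leq1$. This covers the products with at most one cubic factor. It also shows that $B$ contains $z_1^2z_2^2=z_1^3z_2+z_1^2z_2z_3$.

The products with two cubic factors are
\[
z_1^3z_2^3z_3^k+(\mu z_3+\mu^2)z_1^2z_2^2z_3^k,\qquad k=0,1.
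\]
Taking $\mu=0,1$ shows successively that $z_1^2z_2^2z_3$ and $z_1^2z_2^2z_3^2$ lie in $B$. Hence these products lie in $B$ for all $\mu$.

The product of three cubic factors is $e_3^2(e_3+\mu e_2+\mu^3)$, where the $e_i$ are the elementary symmetric polynomials. We have just seen that $e_3^2\in B$, and the cases $\mu=0,1$ give $e_3^3,e_3^2e_2\in B$.
\end{proof}

\subsection{Instanton homology}

\begin{propn}\label{instmodel}
Let $G$ be trivalent. For $n\geq8$ there are isomorphisms $M(n,\eps)\cong W(n,\eps)$, under which $a_c$ and $b_c$ are multiplication by $z_c^2$ and $z_c^2+1$.
\end{propn}

\begin{proof}
Evaluate words in the symbols $s_c,t_c,v_c,g_p$ in $\cO$ by
\[
\ev(s_c)=z_c,\quad \ev(t_c)=z_c+1,\quad \ev(v_c)=1+\gamma z_c(z_c+1),\quad \ev(g_p)=1.
\]
The $k$ monomials in \eqref{basis} with $l=0$ evaluate to elements of $P_{k,\eta}$ with distinct orders of vanishing at $z=0$, so they give a basis. Adding a constant to $\lambda$ does not change the $\lambda_c$, so in the definition of $W$ we may take $\lambda_{p_0}=0$. Hence the words of degree $(n,\eps)$ evaluate to a spanning set of $W(n,\eps)$.

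Let $f$ be a sum of words of degree $(n,\eps)$. We claim that $f\cdot1=0$ implies $\ev(f)=0$.

By Proposition \ref{relations}, we have $f^2=f_0+\nu$. Here $\nu\in\fn$, and $f_0$ is a polynomial in the $a_c,b_c$, homogeneous in each pair, with $\ev(f_0)=\ev(f)^2$. Since $f_0$ is central and $\nu$ is nilpotent, $f_1=f_0^{2^k}$ equals $f^{2^{k+1}}$ for large $k$. So $f_1\cdot1=0$.

In the polynomial ring on the $a_c,u_c$, invert the $u_c$ and put $\mu_c=a_c/u_c$. Then $\rho_p=u_1u_2u_3(\mu_1+\mu_2+\mu_3)$, and $\ev(\mu_c)=z_c^2$. Using the $\rho_p$ with $p\neq p_0$, we can eliminate the $\mu_c$ for $c$ in a spanning tree. Clearing denominators gives
\[
(\text{a monomial in the }u_c)\cdot f_1\equiv wh\pmod{(\rho_p)},
\]
with $w,h$ as in Lemma \ref{nonzero}, except that $h$ may be zero. Here $\ev(h)=\ev(f_1)$. The left side kills $1$, and so do the $\rho_p$. By Lemma \ref{nonzero}, $h=0$. Since $\cO$ is a domain, $\ev(f)=0$.

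Thus $f\cdot1\mapsto\ev(f)$ is a well-defined surjection from a subspace of $M(n,\eps)$ onto $W(n,\eps)$. We have $\dim M(n,\eps)=\tau(n)\leq\dim W(n,\eps)$, by Lemma \ref{count}. So the subspace is all of $M(n,\eps)$, and the map is an isomorphism. It intertwines the operators by construction.
\end{proof}

\subsection{Twisted Khovanov homology}

The edges of the instanton cubes point in the direction of the Khovanov differential of the mirror diagram. In this subsection, all Khovanov complexes have their saddles in that direction.

We use Bar-Natan's complexes for tangles \cite{BN}. Write $\circ$ for a cut band, $\bullet$ for an untwisted band, and $\sS$ for the saddle in either direction. Modulo $2$, the map $\sS^2$ is the sum of the dots on the two arcs, and $\sS^3=0$. For $k\geq0$, delooping and cancellation reduce the twisted complex of a band with data $(k,\eta)$ to
\[
C_{k,\eta}=\Big[\ \circ\,z^0\xrightarrow{\sS^2}\circ\,z^1\xrightarrow{\sS^2}\cdots\xrightarrow{\sS^2}\circ\,z^{k-1}\xrightarrow{\ \sS\ }\bullet\ \Big],
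\]
with an additional term $\eta\sS^2$ from $\bullet$ to itself. The powers of $z$ are labels.

For $\eta=0$ this is the usual complex of a twist region. The pair of marks adds the dots at two endpoints of the tangle. These commute with all the homotopies in the reduction, and their sum is $0$ on $\circ$ and $\sS^2$ on $\bullet$. Similarly, $C_{-1,\eta}=[\,\bullet\xrightarrow{\sS}\circ\,]$, with the same additional term. For $k\geq0$ we give all copies of $\circ$ the same $\delta$ shift.

For $k\geq0$, a polynomial $f\in P_{l,\theta}$ defines a map $C_{k,\eta}\to C_{k+l,\eta+\theta}$ of degree zero:
\[
\circ\,z^i\mapsto\circ\,fz^i,\qquad \bullet\mapsto f_l\,\bullet+\sum_{j<l}f_j\,\sS\,(\circ\,z^{k+j}).
\]
It commutes with the differential on each $\circ\,z^i$. On $\bullet$, the commutator is $(f_{l-1}+\theta f_l)\sS^2=0$. So it is a chain map. Let $a$ and $b$ be the maps given by $z^2$ and $z^2+1$; they commute.

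\begin{lemma}\label{cone}
For $k\geq-1$, the cone of $(a,b):C_{k+2,\eta}^{\oplus2}\to C_{k+4,\eta}$ is homotopy equivalent to $C_{k,\eta}$, up to a shift. For $k\geq0$ the equivalence is $(b,a):C_{k,\eta}\to C_{k+2,\eta}^{\oplus2}$, which commutes with $a$ and $b$.
\end{lemma}

\begin{proof}
The map $a$ includes a subcomplex with quotient $[\circ\,z^0\to\circ\,z^1]$. After cancelling it, we are left with the cone of the map from $C_{k+2,\eta}$ to this quotient induced by $a+b$. For $k\geq0$ this is the projection onto the first two terms, with kernel $aC_{k,\eta}$. For $k=-1$ it is the identity on $\circ\,z^0$ and $\sS$ on $\bullet$, and cancelling the identity leaves $C_{-1,\eta}$.
\end{proof}

Let $C(n,\eps)$ be the reduced complex obtained by placing $C_{n_c,\eps_c}$ along each edge of $G$. It computes the twisted Khovanov homology of the mirror of $G(n,\eps)$.

\begin{propn}\label{khmodel}
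Let $G$ be trivalent. For $n\geq8$, the homology of $C(n,\eps)$ lies in one $\delta$ grading, independent of $n$. It is isomorphic to $W(n,\eps)$, with $a_c$ and $b_c$ acting as $z_c^2$ and $z_c^2+1$.
\end{propn}

\begin{proof}
The diagram is connected and alternating, so the homology is thin of dimension $\tau(n)$ \cite[Theorem 1]{SS}.

For $k\geq0$, map $C_{k,\eta}$ to the infinite complex $\circ[z]$ with differential $z\sS^2$, by the identity on $\circ\,z^i$ and by $\bullet\mapsto\sS(\circ\,z^k)$. This is a chain map of degree zero, and it carries the action of $f$ to multiplication by $f$. Doing this on every edge maps $C(n,\eps)$ to
\[
\ff[z_c]\otimes\ff[X_p:p\neq p_0]/(X_p^2),\qquad d=\sum_{p\neq p_0}\ell_pX_p.
\]
Taking the coefficient of $\prod_{p\neq p_0}X_p$ modulo the $\ell_p$ gives a chain map $\Phi$ to $\cO$. It is supported in a single $\delta$ grading, independent of $n$.

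Let $\lambda$ be an $\ff$-valued function on the vertices. The complex $C(0,(\lambda_c))$ is the Khovanov group of the circles bounding the faces of $G$. Its differential is zero, because the $\lambda_c$ sum to zero around each face. The saddles from the face circles to the vertex circles form a connected surface of genus zero. So $\Phi$ takes the generator $1\otimes\cdots\otimes1$ to $1$.

Acting on this cycle by elements of $P_{n_c,\eps_c+\lambda_c}$, we see that the image of $\Phi$ on the homology of $C(n,\eps)$ contains $W(n,\eps)$. By Lemma \ref{count}, $\Phi$ is an isomorphism onto $W(n,\eps)$.
\end{proof}

\section{The spectral sequence and its collapse}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The diagram.} Take a connected diagram of $L$ with at least one crossing, and consider its signed Tait graph. By Reidemeister II moves, add a cancelling pair of parallel edges beside each edge. Every vertex now has valence at least $3$. Split the vertices into trivalent ones joined by untwisted bands. A pair of marks beside a crossing changes the parities on the two strands of that crossing. Since the diagram is connected, such pairs realise every marking. Thus
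\[
(L,\omega)\cong G(n,\eps),\qquad G\text{ trivalent},\quad n_c\in\{-1,0,1\}.
\]

Let $Q$ be the tangle whose Tait graph is one negative edge in parallel with a path of two positive edges. It is a rational tangle with fraction $-1+\frac12=-\frac12$, so it is isotopic to a band with $-2$ half twists. Give each band $n_c+10$ half twists, and insert five copies of $Q$ into it. This does not change the marked link.

Let $N$ be the set of copies of $Q$, and apply Proposition \ref{axioms}(1) to their negative crossings. The first resolution of $Q$ is a flat band with a summand $T(2,0)$. This is the diagram obtained by performing only the first of the two saddles in a graft. The second resolution is a band with two positive half twists, and the cube map is the second saddle of the graft. Every vertex of the cube is a connected alternating diagram.

\emph{The $E_1$ page.} For a connected alternating diagram $D$, inserting the surface classes $s^2,t^2\in F^\#(T(2,0))$ and performing the first saddle gives an isomorphism
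\[
F(D)\oplus F(D)\to F(D\#T(2,0)).
\]
Indeed, cutting the summand kills the first component and is the identity on the second. The first component is a Reidemeister I isomorphism followed by $s$, so it is injective by Lemma \ref{cut}(c). The dimensions agree.

These are cobordism maps supported in the individual copies of $Q$. So they commute with each other and with the cube maps at the other copies. Following them by the second saddle gives $(a_c,b_c)$, by Lemma \ref{slide}.

For $I\subset N$, let $n^I_c$ be $n_c+10$ plus twice the number of elements of $I$ on the edge $c$. All $n_c^I\geq9$. By Proposition \ref{instmodel}, $(E_1,d_1)$ is the complex
\[
\cK^i=\bigoplus_{|I|=i}W(n^I,\eps)\otimes(\ff^2)^{\otimes(N\setminus I)},
\]
whose differential at a copy $j\notin I$ on the edge $c$ applies $(z_c^2,\ z_c^2+1)$ to the $j$th factor $\ff^2$.

\emph{The $E_2$ page.} Form the same cube with the complexes $C(n^I,\eps)$ in place of $W(n^I,\eps)$, using the chain maps $a_c,b_c$. Apply Lemma \ref{cone} five times on each edge; only the last application can have $k=-1$. This shows that the total complex is homotopy equivalent to $C(n,\eps)$, so its homology is $\Kh(L^\dagger,\omega)$.

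Filter the total complex by $|I|$. By Proposition \ref{khmodel}, the first page is $\cK$, with $\cK^i$ in the single grading $\delta=\delta_0-i$ for a constant $\delta_0$. The total differential has degree $-1$, so all later differentials vanish. Hence $E_2^i=H^i(\cK)$ is the part of $\Kh(L^\dagger,\omega)$ in grading $\delta_0-i$. The instanton differential $d_r$ raises $i$ by $r$, so it lowers $\delta$ by $r$.

\emph{Parity.} The link surgeries spectral sequence is $\zz/2$-graded, with odd differentials \cite[\S6]{Sc}. The framed homology at each vertex of our cube lies in a single parity \cite[Theorem 2]{SS}, and every edge map is non-zero. So the parity of $E_1^i$ is $i$ plus a constant, and $d_r=0$ for even $r$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{bounds}, \ref{thin} and \ref{width}]
Passing to the mirror dualises the twisted complex, so it preserves the dimension and the width of its homology. Corollary \ref{bounds} now follows from Theorem \ref{main}, Proposition \ref{axioms}(4), and the spectral sequence from $\Khr(L)$ to $\Kh(L,\omega)$.

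If $L$ is thin, then $\dim\Khr(L)=\det L$, so these bounds coincide. For the unreduced group, Proposition \ref{axioms}(4) and Corollary \ref{bounds} give
\[
2\det L\leq\dim I^\#(L,\omega)\leq\dim\Khr(U\sqcup L)=2\det L.
\]
This proves Corollary \ref{thin}.

Finally, the first possible differential after $E_2$ lowers $\delta$ by at least $2$ in the singular theory, and by at least $3$ for the branched cover. Under the hypotheses of Corollary \ref{width}, the respective spectral sequences therefore collapse on the $E_2$ page.
\end{proof}

\end{document}
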